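\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{op}{Problem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{StB}{Statement B}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IB}{{\mathbb B}}
\newcommand{\IH}{{\mathbb H}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title[Subinvariance of John domains]{Quasiconformal subinvariance of John domains: a counterexample and a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heinonen asked in 1989 whether a quasiconformal mapping onto a John domain takes John subdomains to John domains. We show that the answer is negative in every dimension, even for a ball inside a bounded John domain. Hence the affirmative theorem of Huang, Li, Ponnusamy and Wang does not hold as stated. We then give a condition on the target which is sufficient for subinvariance in all dimensions, and necessary in the plane. Every John domain with finite first Betti number satisfies it. An application to quasisymmetry is included.
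\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

This paper concerns the behavior of John subdomains under quasiconformal mappings. John domains originate in \cite{Jo,MS}. We use their carrot definition, so all John domains below are bounded; the definitions are collected in Section \ref{sec-2}. Throughout, $n\geq 2$, and $f:D\to D'$ is a $K$-quasiconformal mapping of a domain $D\subset\IR^n$ onto a domain $D'\subset\IR^n$.

A class of domains is subinvariant if, whenever $D'$ belongs to it, $f$ sends the subdomains of $D$ in the class to domains in the class. Fern\'andez, Heinonen and Martio \cite{FHM} proved this for QED domains. For John domains the basic result is due to V\"ais\"al\"a.

\begin{ThmA}[{\cite[Theorem 2.20]{V3}}]
Let $D$ be $\varphi$-broad and let $A\subset D$ be pathwise connected. Suppose that each point of $f(A)$ is joined to $y'_0\in D'$ by a $c_1$-carrot arc in $D'$, and that $\diam A\leq c_2\,d_D(f^{-1}(y'_0))$. Then $f|_A$ is $\eta$-quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$, where $\eta$ depends only on $n,K,c_1,c_2,\varphi$.
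\end{ThmA}

Applied to $f^{-1}$, this shows that a mapping onto a bounded broad domain takes John subdomains to John domains. Heinonen \cite{H} asked whether the John condition on the target is enough. We follow the formulation in \cite{HLPW}, and our numbering of results from that paper refers to its arXiv version.

\begin{op}\label{op1}
If $D'$ is a John domain and $D_1\subset D$ is a John domain, must $f(D_1)$ be a John domain?
\end{op}

Huang, Li, Ponnusamy and Wang gave counterexamples with $D$ or $D'$ unbounded. For bounded domains their main theorem reads as follows.

\begin{StB}[{\cite[Theorem 1.1]{HLPW}}]
Let $D$ be bounded, let $D'$ be $a$-John with center $y'_0$, and let $D_1\subset D$ be $c$-John with center $z_0$. Then $f(D_1)$ is $\tau$-John with center $f(z_0)$, where $\tau$ depends only on $n,K,a,c$ and $\diam D/d_D(f^{-1}(y'_0))$.
\end{StB}

Our first result shows that Statement B is false, even if $\tau$ and the center may depend on everything, and so it answers Problem \ref{op1} in the negative.

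\begin{thm}\label{thm1}
For every $n\geq2$ there are a John domain $D\subset\IR^n$ containing the unit ball $\IB$ and a quasiconformal mapping $f$ of $D$ onto itself such that $f(\IB)$ is not a John domain. For $n=2$ there is also a conformal mapping of $D$ onto a John domain under which the image of $\IB$ is not a John domain.
\end{thm}

The mapping pushes $\IB$ through narrow gaps in $\partial D$. Planar John domains with such gaps were recently used by Karafyllia and Ntalampekos \cite{KN}, who observed that the conformally equivalent circle domains need not be John.

It remains to decide for which targets subinvariance does hold. In Definition \ref{def-neck} we introduce a quasiconformally invariant class of paths, modelled on a ray with the function $\log|x|$. We call a domain \emph{neck-free} if such paths cannot come much closer to the boundary than their endpoints do.

\begin{thm}\label{thm2}
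Let $D'\subset\IR^n$ be an $a$-John domain with center $y'_0$, and consider the following conditions.
\begin{enumerate}
\item $D'$ is neck-free.
\item For all $K,c,\sigma\geq1$ there is $\tau$ with this property. If $f:D\to D'$ is $K$-quasiconformal, $D_1\subset D$ is $c$-John with center $z_0$, and
\begin{equation}\label{sigma}
\diam f(D_1)\leq\sigma\,d_{D'}(f(z_0)),
\end{equation}
then $f(D_1)$ is $\tau$-John with center $f(z_0)$.
\item For every $c\geq1$ there is $\tau$ such that $f(D_1)$ is $\tau$-John whenever $f:D\to D'$ is conformal, $\diam D\leq5a\,d_D(f^{-1}(y'_0))$, and $D_1\subset D$ is $c$-John with center $f^{-1}(y'_0)$.
\end{enumerate}
For every $n$, $(1)$ implies $(2)$, with $\tau$ depending only on $n,K,a,c,\sigma$ and the function $\psi$ of Definition \ref{def-neck}. For $n=2$ the three conditions are equivalent. For every $n\geq4$ there is a John domain satisfying $(2)$ but not $(1)$.
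\end{thm}

The criterion holds under a purely topological assumption.

\begin{thm}\label{thm3}
A John domain $G\subset\IR^n$ with $\dim H_1(G;\IQ)<\infty$ is broad, and hence neck-free. If $G$ is $a$-John and $H_1(G;\IQ)=0$, then $G$ is $\varphi$-broad with $\varphi$ depending only on $n$ and $a$.
\end{thm}

For simply connected plane domains this is due to N\"akki and V\"ais\"al\"a \cite{NV}. In higher dimensions, V\"ais\"al\"a \cite{V4} related the John condition and the vanishing of $H_1$ to linear local connectivity. Theorems \ref{thm2} and \ref{thm3} give the following at once.

\begin{cor}\label{cor1}
Problem \ref{op1} has an affirmative answer whenever $D'$ has finite first Betti number. If $H_1(D';\IQ)=0$, in particular if $D'$ is simply connected, then Theorem \ref{thm2}$(2)$ holds with $\tau=\tau(n,K,a,c,\sigma)$.
\end{cor}

\begin{rem}
(1) Condition \eqref{sigma} is necessary, since the conclusion implies it with $\sigma=2\tau$. It holds with $\sigma=2a$ when $f(z_0)=y'_0$. It cannot be replaced by the normalization in Statement B, even when $D'$ is a disk (Example \ref{ex-disk}).

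(2) Broad domains are neck-free, but neck-free John domains need not be broad (Example \ref{ex-fence}). So Theorem \ref{thm2} covers more targets than Theorem A does.

(3) We do not know whether $(2)$ implies $(1)$ for $n=3$, and we have no condition that is both necessary and sufficient for $n\geq3$.
\end{rem}

The paper is organized as follows. Section \ref{sec-2} fixes the terminology. Theorem \ref{thm1} is proved in Section \ref{sec-3}. Section \ref{sec-4} contains the lemmas on radial paths. Theorems \ref{thm3} and \ref{thm2} are proved in Sections \ref{sec-5} and \ref{sec-6}, respectively. Section \ref{sec-7} gives the application to quasisymmetry.

\section{Preliminaries}\label{sec-2}

\subsection{Notation}
We write $\IB(x,r)$ for an open ball, $\IB=\IB(0,1)$, and $d_G(x)=\dist(x,\partial G)$, or just $d(x)$ if the domain $G$ is clear. Primes denote images under $f$. A path and its trace are denoted by the same letter. The letter $C$ stands for a constant that may change from line to line and depends only on the indicated data.

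\subsection{The quasihyperbolic metric}
The metric $k_G$ has the length element $|dx|/d_G(x)$. It satisfies
\begin{equation}\label{k1}
|x-y|\leq(e^{k_G(x,y)}-1)\,d_G(x),\qquad d_G(y)\leq e^{k_G(x,y)}d_G(x).
\end{equation}
By \cite[Theorem 3]{GO}, there is $\mu=\mu(n,K)\geq1$ such that
\begin{equation}\label{GO}
k_{D'}(x',y')\leq\mu\max\{k_D(x,y),k_D(x,y)^{1/\mu}\}.
\end{equation}
We also use that $f$ is $\eta$-quasisymmetric on each ball $\IB(x,\frac34d_D(x))$, with $\eta=\eta_{n,K}$ \cite[Theorem 2.4]{V2}. This means that $|z-y|\leq t|z-w|$ implies $|z'-y'|\leq\eta(t)|z'-w'|$ there.

\subsection{John domains}
Let $c\geq1$. An arc $\gamma$ in $G$ starting at $x$ and parametrized by arclength is a \emph{$c$-carrot arc} if $s\leq c\,d(\gamma(s))$ for all $s$. Since $d$ is $1$-Lipschitz, we then have
\begin{equation}\label{carrot}
\frac{s+d(x)}{2c+1}\leq d(\gamma(s))\leq|\gamma(s)-x|+d(x)\leq s+d(x),
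\end{equation}
and $d(x)\leq(c+1)d(\gamma(s))$. The domain $G$ is \emph{$c$-John with center} $y_0\in G$ if every point is joined to $y_0$ by a $c$-carrot arc. Then $\diam G\leq2c\,d(y_0)$.

One may instead use paths $\gamma:[\alpha,\beta]\to G$ with $\diam\gamma[\alpha,t]\leq c\,d(\gamma(t))$ for all $t$. This gives a quantitatively equivalent definition with the same center \cite{MS,NV}. In particular, quasiconformal self-mappings of $\IR^n$, being quasisymmetric, preserve John domains.

\subsection{The internal metric and broad domains}
Let $\delta_G(x,y)$ be the infimum of the diameters of the paths joining $x$ and $y$ in $G$. Let $\varphi$ be a decreasing homeomorphism of $(0,\infty)$. The domain $G$ is \emph{$\varphi$-broad} if $\Mod(F_0,F_1;G)\geq\varphi(t)$ for all nondegenerate continua $F_0,F_1\subset G$ with
\begin{equation}\label{rel}
\delta_G(F_0,F_1)\leq t\min\{\diam F_0,\diam F_1\}.
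\end{equation}
Here $\Mod$ is the modulus of the family of curves joining $F_0$ and $F_1$ in $G$. By \cite{He}, for disjoint continua it equals the infimum of $\int_G|\nabla v|^n$ over continuous $v\in W^{1,n}_{loc}(G)$ with $v=i$ on $F_i$. The space $\IR^n$ and all uniform domains, in particular bounded Lipschitz domains, are broad \cite{GM,V1}.

\subsection{Radial paths and necks}
\begin{defn}\label{def-neck}
Let $M\geq1$. A continuous function $u\in W^{1,n}_{loc}(G)$ is an \emph{$M$-height} if
\begin{align}
|u(x)-u(y)|&\leq M(k_G(x,y)+1)&&\text{for all }x,y\in G,\label{H1}\\
\int_{\{t<u<t+1\}}|\nabla u|^n&\leq M&&\text{for all }t\in\IR.\label{H2}
\end{align}
A path $\gamma:[\alpha,\beta]\to G$ is \emph{$M$-radial} if there is an $M$-height $u$ such that, for all $s$ and $t$,
$$|u(\gamma(t))-t|\leq M,\qquad k_G(\gamma(s),\gamma(t))\leq M(|s-t|+1).$$
The \emph{depth} of $\gamma$ is
$$\frac{\min\{d(\gamma(\alpha)),d(\gamma(\beta))\}}{\min_t d(\gamma(t))}.$$
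We call $G$ \emph{neck-free} if for every $M$ there is $\psi(M)<\infty$ such that all $M$-radial paths in $G$ have depth at most $\psi(M)$.
\end{defn}

Subpaths of $M$-radial paths are $M$-radial, and the parameter may be translated. The maximum and the minimum of two $M$-heights are $2M$-heights.

\section{Counterexamples to Heinonen's problem}\label{sec-3}

Let $\IH=\{x\in\IR^n:x_n>0\}$, $H=\{x:x_n=0,\ |x|<1\}$ and $N=\IH\cup H\cup(-\IH)$. Thus $N$ consists of two half-spaces joined through the gate $H$.

\begin{lem}\label{lem-push}
For every $m>0$ there is an $8^{n-1}$-quasiconformal mapping $h$ of $N$ onto itself which is the identity outside a bounded set and satisfies $h(\IH)\supset\IH\cup\{-me_n\}$.
\end{lem}

\begin{proof}
Take a M\"obius map that preserves $\IH$ and sends $H$ onto $\{x_n=0,\ x_{n-1}>0\}$. In the coordinates $(x_{n-1},x_n)=(r\cos\theta,r\sin\theta)$ it maps $N$ onto $\{r>0,\ |\theta|<\pi\}$. The folding $\theta\mapsto\theta/2$ is $2^{n-1}$-quasiconformal and maps this set onto the half-space $\{x_{n-1}>0\}$.

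Under the composition, the two ends of $N$ at infinity go to two boundary points that are symmetric in $\{x_n=0\}$. A further M\"obius map onto $\IH$ sends these points to $\infty$ and $0$, and the hyperplane of symmetry to the unit sphere. We obtain a $2^{n-1}$-quasiconformal mapping $\Psi:N\to\IH$ with
$$\Psi(\IH)=\{y\in\IH:|y|>1\},\qquad\big|\log|\Psi(x)|\big|\to\infty\quad\text{as }|x|\to\infty.$$

For $L>0$ let $\omega:\IR\to\IR$ be the identity outside $[-2L,2L]$ and affine on $[-2L,0]$ and on $[0,2L]$, with $\omega(0)=-L$. Its slopes are $1$, $\frac12$ and $\frac32$. Hence $\phi(y)=e^{\omega(\log|y|)}y/|y|$ is a $2^{n-1}$-quasiconformal self-mapping of $\IH$. The mapping $h=\Psi^{-1}\circ\phi\circ\Psi$ is the identity outside a bounded set, and $h(\IH)=\{|\Psi|>e^{-L}\}$. This set contains $\IH$, and it contains $-me_n$ if $L$ is large.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}
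Let $S=\partial\IB$. Choose balls $B_j$, $j\geq1$, with centers $p_j\in S$, radii less than $\frac12$ and pairwise disjoint closures. We arrange that they converge to a point of $S$ lying in none of the closures.

Fix $j$ and take $h$ from Lemma \ref{lem-push} with $m=4j$. Let $T$ be a M\"obius map with $T(\IH)=\IB$, $T(0)=p_j$ and $T(\infty)=-p_j$. Put $T_\varepsilon(x)=T(\varepsilon x)$ and
$$H_j=T_\varepsilon(H),\qquad f_j=T_\varepsilon\circ h\circ T_\varepsilon^{-1},\qquad w_j=T_\varepsilon(-me_n).$$
Then $H_j\subset S$ is an open cap centered at $p_j$, and $f_j$ is a self-mapping of $\overline{\IR}{}^n\setminus(S\setminus H_j)$ with $f_j(\IB)\supset\IB\cup\{w_j\}$. Since $T$ is conformal at $0$, we can fix $\varepsilon$ so small that $f_j$ is the identity outside $B_j$, that $\IB(p_j,2\diam H_j)\subset B_j$, and that
\begin{equation}\label{far}
w_j\in B_j\setminus\overline{\IB},\qquad\dist(w_j,H_j)\geq j\diam H_j.
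\end{equation}

Let $A=\IB(0,2)\setminus\overline{\IB}$ and
$$D=\IB\cup A\cup\bigcup_jH_j.$$
This is a John domain with center $0$. Indeed, the points of $\IB\cup\bigcup_j H_j$ are joined to $0$ by radii, the shell $A$ is a John domain, and its center is joined to $0$ by one fixed arc in $D$.

Set $f=f_j$ on $D\cap B_j$, and let $f$ be the identity elsewhere. Near each point of $D$ it agrees with some $f_j$ or with the identity. So $f$ is an $8^{n-1}$-quasiconformal mapping of $D$ onto itself. Moreover, $w_j\in f(\IB)\subset\IB\cup\bigcup_iB_i$.

Suppose that $f(\IB)$ is $c$-John. For all large $j$ its center lies outside $\overline{B_j}$, so the carrot arc from $w_j$ meets $\partial B_j$. Since $f(\IB)\cap\partial B_j\subset\IB$, the arc crosses $S$ before it leaves $B_j$, necessarily at a point $z\in H_j$. The rim of $H_j$ lies in $\partial D$. Therefore
$$\dist(w_j,H_j)\leq c\,d_{f(\IB)}(z)\leq c\diam H_j,$$
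which contradicts \eqref{far} for $j>c$.

If $n=2$, extend the complex dilatation of $f^{-1}$ by zero. The measurable Riemann mapping theorem \cite{AIM} gives a quasiconformal self-mapping $\Phi$ of $\IR^2$ such that $\Phi\circ f$ is conformal in $D$. Since $\Phi$ and $\Phi^{-1}$ preserve John domains, $\Phi(D)$ is John and $\Phi(f(\IB))$ is not. \qed

\begin{rem}
Keep only the gates $H_1$ and $H_j$, and use only $f_j$. This gives uniformly John domains with first Betti number at most $2$, while the John constant of $f_j(\IB)$ tends to infinity. So when $H_1(D';\IQ)\neq0$, the constant in Corollary \ref{cor1} cannot be bounded in terms of the Betti number and the other listed data.
\end{rem}

\subsection{A second counterexample}
The quantitative assertion of Statement B fails for the simplest target.

\begin{exam}\label{ex-disk}
In the complex plane let $D=\IB\setminus\{x\in\IR:|x|\geq\varepsilon\}$, and let $D_1$ be the upper half-disk with center $z_0=i/2$. Let $\phi:D\to\IB$ be conformal with $\phi(0)=0$ and $\phi'(0)>0$. By symmetry, $\phi(\pm i/2)=\pm it$ with $0<t<1$. Since $k_D(0,z_0)\to\infty$, \eqref{GO} shows that $t\to1$ as $\varepsilon\to0$.

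Put $f=(\phi+it)/(1-it\phi)$ and $y'_0=0=f(-i/2)$. Then $\diam D/d_D(f^{-1}(y'_0))=4$. But $f(0)=it$ lies in the closure of $f(D_1)$, and $f(z_0)=2it/(1+t^2)$. Hence the John constant of $f(D_1)$ with center $f(z_0)$ is at least
$$\frac{|f(z_0)-f(0)|}{1-|f(z_0)|}=\frac{t(1+t)}{1-t}\to\infty.$$
\end{exam}

\begin{rem}
One step of \cite{HLPW} that we cannot justify is in the proof of Lemma 6.16. There \cite[Theorem 6.1]{H} is applied to the set $D'_{3,1}$ with the base point $x'_{3,k_{3,0}}$. That theorem requires the base point to belong to the set, and this point need not.
\end{rem}

\section{The properties of radial paths}\label{sec-4}

\begin{lem}\label{lem-rad}
Let $\gamma$ be a $c$-carrot arc in $D\neq\IR^n$ starting at $z_1$. After an increasing change of parameter, $f\circ\gamma$ is $M$-radial in $D'$ with $M=M(n,K,c)$ and with the height
\begin{equation}\label{height}
u(y)=\log\big(|f^{-1}(y)-z_1|+d_D(z_1)\big).
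\end{equation}
\end{lem}

\begin{proof}
Let $u_0=u\circ f$. Then $|\nabla u_0|=e^{-u_0}\leq1/d_D$, so $u_0$ is $1$-Lipschitz in $k_D$. Its energy on $\{t<u_0<t+1\}$ is at most $e^{-nt}|\IB(z_1,e^{t+1})|=e^n|\IB|$. Replace the arclength $s$ by $t=\log(s+d_D(z_1))$. By \eqref{carrot}, $|u_0(\gamma(t))-t|\leq\log(2c+1)$, and $\gamma$ has quasihyperbolic speed at most $2c+1$. Finally, composition with $f^{-1}$ multiplies $n$-energies by at most $K$, and \eqref{GO} applies to both $f$ and $f^{-1}$.
\end{proof}

The next lemma uses the counting of balls along carrot arcs, as in \cite[Theorem 5.1]{HLPW}.

\begin{lem}\label{lem-grow}
Let $G$ be $a$-John, and let $\gamma$ be an $M$-radial path in $G$ on an interval of length $L$. Then
$$\log\frac{\max d\circ\gamma}{\min d\circ\gamma}\geq\frac{L}{C_0}-1,\qquad C_0=C_0(n,a,M)\geq1.$$
\end{lem}

\begin{proof}
We may assume that $L\geq1$. Let $h$ be the minimum and $\Lambda h$ the maximum. By \eqref{k1}, $\diam\gamma\leq R:=4e^{2M}L\Lambda h$. For $x\in\gamma$ let $x^*$ be the point at arclength $R$ on a carrot arc from $x$ to the center, or the center itself if the arc is shorter. By \eqref{carrot}, $k_G(x,x^*)\leq(2a+1)\log(1+R/h)$.

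All the points $x^*$ lie in a ball of radius $2R$, and each is either the center or satisfies $d(x^*)\geq R/a$. So there is $N=N(n,a)$ such that among any $N+1$ of them, two are at quasihyperbolic distance at most $1$. Apply this to $N+1$ equally spaced parameters. For two of these, $s$ and $t$, we get from \eqref{H1} that
$$L/N\leq|s-t|\leq3M+Mk_G(\gamma(s),\gamma(t))\leq C(1+\log L+\log\Lambda).$$
Hence $L\leq C_0(1+\log\Lambda)$.
\end{proof}

\begin{lem}\label{lem-gap}
Let $U$ be $\varphi$-broad, and let the continuous function $u\in W^{1,n}_{loc}(U)$ satisfy \eqref{H2}. If the continua $F_0,F_1$ satisfy \eqref{rel} in $U$, then
$$\min_{F_1}u-\max_{F_0}u\leq C(n,M,\varphi(t)).$$
\end{lem}

\begin{proof}
Suppose that the difference is $\lambda\geq1$. Truncating and rescaling $u$ gives $\varphi(t)\leq\Mod(F_0,F_1;U)\leq2M\lambda^{1-n}$.
\end{proof}

\begin{lem}\label{lem-broad}
Let $\gamma$ be $M$-radial in $G$ and contained in a $\varphi$-broad subdomain $U$ of $G$. Then its depth in $G$ is at most $\psi_0=\psi_0(n,M,\varphi)$. In particular, broad domains are neck-free.
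\end{lem}

\begin{proof}
Let $d_G\circ\gamma$ attain its minimum $h$ at $0$. Let $L>M$ and $\rho=2e^{M(L+1)}h$. By \eqref{k1}, the part of $\gamma$ with $|t|\leq L$ has diameter at most $\rho$, and $d_G\leq\rho/2$ on it. Suppose that the depth exceeds $2\rho/h$. Then $F_0=\gamma[\alpha,-L]$ and $F_1=\gamma[L,\beta]$ have diameters at least $\rho$, and $\delta_U(F_0,F_1)\leq\rho$. But $\min_{F_1}u-\max_{F_0}u\geq2L-2M$. This contradicts Lemma \ref{lem-gap} if $L=L(n,M,\varphi)$ is large.
\end{proof}

\begin{lem}\label{lem-loc}
Let $G$ be $a$-John, let $\gamma$ be $M$-radial in $G$, and let $d\circ\gamma$ attain its minimum $h$ at $0$. Given $\varphi$, there is $C_1=C_1(n,a,M,\varphi)$ with the following property. If the depth of $\gamma$ exceeds $C_1$, then some subpath through $\gamma(0)$ of diameter at most $C_1h$ lies in no $\varphi$-broad subdomain of $G$.
\end{lem}

\begin{proof}
Let $L=C_0(2+\log\psi_0)$ and $C_1=2e^{M(L+1)}$. If the depth exceeds $C_1$, then $[-L,L]\subset[\alpha,\beta]$ by \eqref{k1}. By Lemma \ref{lem-grow}, each of $[-L,0]$ and $[0,L]$ contains a parameter where $d\circ\gamma>\psi_0h$. Apply Lemma \ref{lem-broad} to the subpath between these two parameters.
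\end{proof}

\section{John domains with finite first Betti number}\label{sec-5}

In this section $G$ is an $a$-John domain with center $y_0$. The first lemma is a chaining estimate of a familiar type; compare \cite{HK,KOT}.

\begin{lem}\label{lem-chain}
Let $v\in W^{1,n}_{loc}(G)$ be continuous and equal to $s$ on a continuum $F\subset G$ with $\diam F\geq r>0$. For each $p\in F$ there is $p^*\in G$ such that $d(p^*)\geq r/(2a)$, $\delta_G(p,p^*)\leq2r$, and the mean of $v$ over $\IB(p^*,r/(4a))$ differs from $s$ by at most $C(n,a)\|\nabla v\|_{L^n(G)}$.
\end{lem}

\begin{proof}
Let $\nu$ be the measure $|\nabla v|^n\,dx$ on $G$. We may assume that $0<E=\nu(G)<\infty$. Take a continuum $F^*$ with $p\in F^*\subset F\cap\overline{\IB}(p,r/2)$ and $\diam F^*\geq r/2$. There is $x\in F^*$ such that
$$\nu(\IB(x,\rho))\leq40E\rho/r\quad\text{for }0<\rho\leq2r.$$
Otherwise the $5r$-covering lemma would cover $F^*$ by balls whose diameters sum to at most $r/4$, which is impossible.

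Let $\xi$ be a carrot arc from $x$ to $y_0$, parametrized by arclength and kept constant after it reaches $y_0$. Since $d(y_0)\geq r/(2a)$, we have $d(\xi(\rho))\geq\rho/(2a)$ for $\rho\leq r$. Put $\rho_k=(1-\frac1{4a})^kr$ and $B_k=\IB(\xi(\rho_k),\rho_k/(4a))$ for $k\geq0$. Then $B_{k+1}\subset2B_k\subset G\cap\IB(x,2\rho_k)$. By the Poincar\'e inequality, the means of $v$ over $B_k$ and $B_{k+1}$ differ by at most $C(E\rho_k/r)^{1/n}$. These means tend to $v(x)=s$. Sum over $k$ and take $p^*=\xi(r)$.
\end{proof}

\begin{lem}\label{lem-top}
Let $X\subset G$ be a compact set, possibly empty, such that $H_1(X;\IQ)\to H_1(G;\IQ)$ is onto. Let $\gamma$ and $\xi$ be paths in $G$ from $q_0$ to $q_1$ and from $q_1$ to $q_0$, respectively. If $v$ is continuous on $G$ and $v(q_0)<s<v(q_1)$, then some continuum in $\{v=s\}$, possibly a point, meets both $\gamma$ and $Y=\xi\cup X$.
\end{lem}

\begin{proof}
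Choose a compact set $Q\subset G$ containing $\gamma\cup Y$ in which the loop $\gamma\xi$ is rationally homologous to a cycle in $X$. Suppose that the assertion fails. Then the compact set $Z=Q\cap\{v=s\}$ has a relatively open and closed subset $Z_1$ that contains $Z\cap\gamma$ and misses $Y$. Take a relatively open $V\subset Q$ with $\overline V\cap Z=Z_1\subset V$ and $\overline V\cap Y=\emptyset$. There is $\varepsilon>0$ such that $|v-s|>\varepsilon$ on $\overline V\setminus V$ and on $\gamma\setminus V$.

Let $\chi$ be continuous, equal to $0$ on $(-\infty,s-\varepsilon]$ and to $1$ on $[s+\varepsilon,\infty)$. Put $\Theta=e^{2\pi i\chi(v)}$ on $V$ and $\Theta=1$ on $Q\setminus V$. This is a continuous map of $Q$ into the circle. It equals $e^{2\pi i\chi(v)}$ on all of $\gamma$, and it equals $1$ on $Y$. So its winding number is $1$ on $\gamma\xi$ and $0$ on every cycle in $X$, a contradiction.
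\end{proof}

\subsection{The proof of Theorem \ref{thm3}}
There is a set $X$ as in Lemma \ref{lem-top}, namely a finite union of loops. Choose $b\geq1$ with $\diam G\leq b\,d(x)$ for all $x\in X$. If $H_1(G;\IQ)=0$, take $X=\emptyset$ and $b=1$. Constants in this proof depend only on $n,a,b$.

Let $F_0,F_1$ be disjoint continua satisfying \eqref{rel}, and let $r$ be the smaller of their diameters. Choose $p_i\in F_i$ with $\delta_G(p_0,p_1)<2tr$. Assume first that $t\geq1$. Let $v\in W^{1,n}_{loc}(G)$ be continuous with $v=i$ on $F_i$, and let $\varepsilon=\|\nabla v\|_{L^n(G)}<\infty$.

Put $d_r=\min\{d,r\}$, and let $\bar v(x)$ be the mean of $v$ over $\IB(x,d_r(x)/2)$. Since $d_r$ is $1$-Lipschitz, $\bar v$ is locally Lipschitz, and $|\nabla\bar v(x)|$ is at most $\frac32$ times the mean of $|\nabla v|$ over the same ball. H\"older's inequality and Fubini's theorem give
\begin{equation}\label{smooth}
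|\nabla\bar v|\leq C\varepsilon/d_r,\qquad\|\nabla\bar v\|_{L^n(G)}\leq C\varepsilon.
\end{equation}
Lemma \ref{lem-chain} and the Poincar\'e inequality provide points $q_i=p_i^*$ with
$$d(q_i)\geq r/(2a),\qquad|\bar v(q_i)-i|\leq C\varepsilon.$$
They are joined by a path $\gamma$ with $\diam\gamma\leq6tr$. Let $\xi$ run from $q_1$ to $y_0$ and on to $q_0$ along carrot arcs. On $\xi\cup X$ we have $d\geq\theta r$, where $\theta=\min\{1/(2a(a+1)),1/b\}$. Put
$$Z=\{x\in G:d(x)\geq\theta r,\ |x-q_0|\leq8tr\}.$$
This set is covered by $Ct^n$ balls of radius $\theta r/2$ centered in $Z$. By \eqref{smooth}, $\bar v(Z)$ is covered by $Ct^n$ intervals of length $C\varepsilon$.

Let $\bar v(q_0)<s<\bar v(q_1)$. Lemma \ref{lem-top} gives a continuum $F\subset\{\bar v=s\}$ joining a point $p\in\gamma$ to $\xi\cup X$. If $\diam F<r$, then $F$ meets $Z$, so $s\in\bar v(Z)$. If $\diam F\geq r$, then Lemma \ref{lem-chain} applied to $\bar v$, together with \eqref{smooth}, gives $p^*\in Z$ with $|\bar v(p^*)-s|\leq C\varepsilon$. So every such $s$ is within $C\varepsilon$ of $\bar v(Z)$. It follows that $1\leq Ct^n\varepsilon$, and hence
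\begin{equation}\label{mod}
\Mod(F_0,F_1;G)\geq C^{-1}t^{-n^2}\quad\text{for }t\geq1.
\end{equation}

It remains to obtain a lower bound that tends to infinity as $t\to0$. Let $4tr\leq\rho\leq r/8$. The component of $F_i\cap\overline{\IB}(p_0,2\rho)$ containing $p_i$ has a subcontinuum that crosses the shell $\rho\leq|x-p_0|\leq2\rho$ and lies in it. These two subcontinua satisfy \eqref{rel} with the constant $9$. By \eqref{mod}, the curves joining them have modulus at least some $c_0>0$. For a large fixed $\lambda$, those that leave the shell $\rho/\lambda<|x-p_0|<\lambda\rho$ have modulus at most $c_0/2$. The number of disjoint such shells tends to infinity as $t\to0$, and the moduli of the remaining families add.

Thus $G$ is $\varphi$-broad with $\varphi$ depending only on $n,a,b$. It is neck-free by Lemma \ref{lem-broad}. \qed

\section{The subinvariance property of John domains}\label{sec-6}

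We now prove Theorem \ref{thm2}. Note that $(2)$ implies $(3)$, by taking $\sigma=2a$.

\subsection{Sufficiency in all dimensions}\label{sub-suf}
Assume $(1)$. Constants here depend only on $n,K,a,c,\sigma,\psi$. Let $\gamma$ be a $c$-carrot arc in $D_1$ from $z_1$ to $z_0$. It is also a $c$-carrot arc in $D$. By Lemma \ref{lem-rad}, $\gamma'=f\circ\gamma$ is an $M$-radial path on some interval $[\alpha,\beta]$. Write $\lambda(t)=d_{D'}(\gamma'(t))$.

By \eqref{sigma}, $\lambda(s)\leq(1+\sigma)\lambda(\beta)$ for all $s$. The bound on the depth of $\gamma'|_{[s,\beta]}$ therefore gives
$$\lambda(s)\leq(1+\sigma)\psi(M)\lambda(t)\quad\text{for }s\leq t.$$
So on $[s,t]$ the ratio $\max\lambda/\min\lambda$ is at most $C\lambda(t)/\lambda(s)$. Lemma \ref{lem-grow} yields $\lambda(s)\leq Ce^{-(t-s)/C_0}\lambda(t)$. Summing over parameter intervals of unit length and using \eqref{k1}, we get
\begin{equation}\label{inD}
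\diam\gamma'[\alpha,t]\leq C\,d_{D'}(\gamma'(t)).
\end{equation}

We must replace $D'$ by $f(D_1)$ in \eqref{inD}. Let $z=\gamma(t)$ and
$$\rho=\min\{d_{D_1}(z),\tfrac12d_D(z)\},\qquad\rho^*=\min\{|y'-z'|:|y-z|=\rho\}.$$
Then $d_{f(D_1)}(z')\geq\rho^*$. There are two cases.

If $c\,d_{D_1}(z)\leq\frac12d_D(z)$, then $\gamma[\alpha,t]\subset\overline{\IB}(z,c\rho)\subset\IB(z,\frac34d_D(z))$. Local quasisymmetry gives $\diam\gamma'[\alpha,t]\leq2\eta(c)\rho^*$.

Otherwise $\rho\geq d_D(z)/(2c)$, so $k_D(y,z)\geq\log(1+\frac1{2c})$ whenever $|y-z|=\rho$. By \eqref{GO} for $f^{-1}$, we have $k_{D'}(y',z')\geq1/C$ for these $y$. Hence $\rho^*\geq d_{D'}(z')/C$, and \eqref{inD} applies.

In both cases $\diam\gamma'[\alpha,t]\leq C\,d_{f(D_1)}(\gamma'(t))$. This proves $(2)$. \qed

\subsection{Necessity in the plane}
Let $n=2$, and write $G=D'$ and $y_0=y'_0$. Suppose that for some $M$ there are $M$-radial paths in $G$ of arbitrarily large depth. We show that $(3)$ fails. All constants below, including those in $O(1)$, depend only on $a$ and $M$.

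Fix a large number $T$. Then take an $M$-radial path $\gamma$, with height $u$, whose depth is very large in terms of $T$. Let $d\circ\gamma$ attain its minimum $h$ at $0$, and put $x_0=\gamma(0)$. By \eqref{k1} the parameter interval contains $[-T,T]$, and we may assume that $he^{M(T+1)}\leq d(y_0)/12$.

\smallskip\noindent\emph{Step 1. Continuing the path to the center.}
Put $\lambda(t)=\log(d(\gamma(t))/h)$ and $A=2C_0$. Let $L$ be the maximum of $A\lambda(t)-t$ on $[0,T]$, attained at $t_1$. Lemma \ref{lem-grow} gives $L\geq T-A>0$. Define
$$v(x)=A\log(1+|x-x_0|/h)-L,\qquad w=\max\{\min\{u,t_1\},v\}.$$
As in Lemma \ref{lem-rad}, $v$ is a $C$-height on $G$ and satisfies \eqref{H2}, with the constant $C$, on the whole plane. So $w$ is a $C$-height on $G$.

For $0\leq t\leq t_1$ we have $d(\gamma(t))\leq he^{(L+t)/A}$, with equality at $t_1$. Summing over unit intervals gives
\begin{equation}\label{leg}
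|\gamma(t)-x_0|\leq Che^{(L+t)/A},
\end{equation}
and hence $v(\gamma(t))\leq t+C$. Let $T_1=(T-A)/(AM+1)$. For $-T_1\leq t\leq0$, \eqref{k1} gives
$$v(\gamma(t))\leq AM(|t|+1)-L\leq t+C.$$
Thus $w(\gamma(t))=t+O(1)$ on $[-T_1,t_1]$. By Lemma \ref{lem-grow}, there is $\alpha\in[-T_1,0]$ with
\begin{equation}\label{deep}
d(\gamma(\alpha))\geq he^{T_1/C_0-1}.
\end{equation}
By \eqref{k1}, $\alpha\to-\infty$ as $T\to\infty$.

Keep $\gamma|_{[\alpha,t_1]}$ and continue it from $\gamma(t_1)$ to $y_0$ by an $a$-carrot arc. Put $d_1=d(\gamma(t_1))=he^{(L+t_1)/A}$, and give the point $x$ at arclength $s$ on this arc the parameter $t=t_1+A\log(1+s/d_1)$. By \eqref{carrot} and \eqref{leg}, both $d(x)$ and $h+|x-x_0|$ are comparable to $s+d_1$. Hence $v(x)=t+O(1)$, and so $w(x)=t+O(1)$.

We obtain a $C$-radial path with height $w$ and endpoint $y_0$, which we again denote by $\gamma:[\alpha,\beta]\to G$. Note that $w\geq v$ on $G$, with equality outside the disk $B=\{v<t_1\}$. This disk has center $x_0$ and radius $\rho=d_1-h$. Since $d_1\leq d(y_0)/12$, it does not contain $y_0$.

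\smallskip\noindent\emph{Step 2. A conformal mapping that makes $\gamma$ a carrot path.}
Exhaust $G$ by an increasing sequence of relatively compact domains $G_i\supset\gamma$. Take $\chi_i\in C_0^\infty(G)$ with $0\leq\chi_i\leq1$ and $\chi_i=1$ on $G_i$. The function $w_i=v+\chi_i(w-v)$ is continuous and belongs to $W^{1,2}_{loc}(\IR^2)$. It satisfies $w_i\geq v$, and it equals $w$ on $G_i$ and $v$ outside $B$.

Its energy on $B\setminus G_i$ is not controlled, so we change the conformal structure there. Let $K_i=1+\int_B|\nabla w_i|^2$, and put
$$\mu_i=\frac{K_i-1}{K_i+1}\cdot\frac{\partial_{\bar z}w_i}{\partial_zw_i}$$
at the points of $B\setminus G_i$ where $\nabla w_i\neq0$, and $\mu_i=0$ elsewhere. Let $g_i$ be the quasiconformal self-mapping of the plane with complex dilatation $\mu_i$ and $g_i(z)=z+O(1/z)$ at infinity \cite{AIM}.

Where $\mu_i\neq0$, the mapping $g_i$ has dilatation $K_i$ and stretches most in the direction of $\nabla w_i$. For $\tilde w_i=w_i\circ g_i^{-1}$ this gives
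$$|\nabla\tilde w_i(g_i(z))|^2J_{g_i}(z)=K_i^{-1}|\nabla w_i(z)|^2$$
at almost every such point. Almost everywhere else the same identity holds without the factor $K_i^{-1}$. So $\tilde w_i$ has energy at most $1$ on $g_i(B\setminus G_i)$. Consequently it satisfies \eqref{H2} on the whole plane, with a constant $C$ independent of $i$.

Let $N\geq1$ and $\alpha\leq s\leq\beta-N$. Let $F$ be the union of $\gamma[s+N,\beta]$ and the ray from $y_0$ pointing away from $x_0$. On this ray $w_i\geq v\geq v(y_0)\geq\beta-C$. Thus $w_i\geq s+N-C$ on $F$, while $w_i\leq s+C$ on $\gamma[\alpha,s]$. Apply Lemma \ref{lem-gap} in $U=\IR^2$ to $g_i(\gamma[\alpha,s])$ and a long compact piece of $g_i(F)$. It shows that, for a suitable $N=N(a,M)$,
\begin{equation}\label{gi}
\diam g_i(\gamma[\alpha,s])\leq|g_i(\gamma(s))-g_i(\gamma(s+N))|.
\end{equation}

The mapping $g_i$ is conformal in $G_i$ and outside $\overline B$. The classical bound for univalent functions in the exterior of a disk gives $g_i(\overline B)\subset\overline{\IB}(x_0,2\rho)$. By the maximum principle, $|g_i(z)-z|\leq3\rho$ everywhere. So a subsequence converges locally uniformly in $G$ to a holomorphic function $g$ with $|g(z)-z|\leq3\rho\leq d(y_0)/4$. It is not constant, so by Hurwitz's theorem it is a conformal mapping onto a domain $D$. By Rouch\'e's theorem $d_D(g(y_0))\geq d(y_0)/2$, and therefore $\diam D\leq5a\,d_D(g(y_0))$.

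Put $\Gamma=g\circ\gamma$. By \eqref{GO}, $k_D(\Gamma(s),\Gamma(t))\leq C$ when $|s-t|\leq N$. Passing to the limit in \eqref{gi} and using \eqref{k1}, we obtain
\begin{equation}\label{Gamma}
\diam\Gamma[\alpha,s]\leq C\,d_D(\Gamma(s))
\end{equation}
for $s\leq\beta-N$. The same two estimates extend \eqref{Gamma} to the remaining parameter interval, whose length is at most $N$.

\smallskip\noindent\emph{Step 3. The subdomain.}
Let
$$D_1=\bigcup_{\alpha\leq t\leq\beta}\IB\big(\Gamma(t),\tfrac12d_D(\Gamma(t))\big).$$
From a point of one of these disks, go along a radius to its center and then follow $\Gamma$. By \eqref{Gamma}, $D_1$ is $c$-John with center $g(y_0)$, where $c=c(a,M)$.

Let $f=g^{-1}$. By \eqref{GO} and \eqref{H1}, every $y\in f(D_1)$ satisfies $k_G(y,\gamma(t))\leq C$ and $|w(y)-t|\leq C$ for some $t$. In particular, if $y\in f(D_1)$ and $w(y)=0$, then $k_G(y,x_0)\leq C$, and so $d(y)\leq Ch$.

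Suppose that $f(D_1)$ is $\tau$-John with some center. For large $T$ we have $w(\gamma(\alpha))<0\leq w(y_0)$. So one of the carrot arcs from $\gamma(\alpha)$ and from $y_0$ contains a point $y$ with $w(y)=0$. Both arcs are also $\tau$-carrot arcs in $G$, whence
$$\min\{d(\gamma(\alpha)),d(y_0)\}\leq(1+\tau)d(y)\leq C(1+\tau)h.$$
By \eqref{deep} and the choice of $h$, this forces $\tau\to\infty$ as $T\to\infty$. Hence $(3)$ fails. \qed

\subsection{The condition is not necessary for $n\geq4$}
Write $x=(x^0,x^1)\in\IR^2\times\IR^{n-2}$. Let $\Pi_0$ and $\Pi_1$ be the two factors, and let $V_i=\{|x^i|>|x^{1-i}|\}$. For $j\geq1$ put $p_j=(1-2^{-j})e_1$, $R_j=2^{-j}/100$ and $r_j=2^{-j-1}R_j$. The balls $\IB(p_j,4R_j)$ are disjoint and lie in $\IB$. Define
$$W_j=p_j+\{x:|x^0|=|x^1|,\ r_j\leq|x|\leq R_j\},\qquad G=\IB\setminus\bigcup_jW_j,$$
$$U_0=G\setminus\bigcup_j\overline{\IB}(p_j,r_j),\qquad U_j=G\cap\IB(p_j,2r_j).$$

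Both $G$ and $U_0$ are John domains. Indeed, the complement in $\IB$ of the well separated balls $\overline{\IB}(p_j,R_j)$ is John. A point of $p_j+V_i$ at distance between $r_j$ and $R_j$ from $p_j$ reaches this complement by moving outward while turning towards $p_j+\Pi_i$. A point of $G\cap\overline{\IB}(p_j,r_j)$ first moves to $p_j$ and then follows a ray in $p_j+\Pi_0$.

The sets $W_j\cup\overline{\IB}(p_j,r_j)$ are star-shaped, so $U_0$ is simply connected. The $U_j$, $j\geq1$, are mutually similar star-shaped John domains. By Theorem \ref{thm3}, all the $U_j$, $j\geq0$, are $\varphi$-broad with one $\varphi$.

When working near $W_j$ we translate $p_j$ to $0$ and write $r=r_j$, $R=R_j$. Note that $d(x)$ is comparable to $|x|+r$ on $(\Pi_0\cup\Pi_1)\cap\IB(0,R)$.

\smallskip\noindent\emph{The domain $G$ is not neck-free.}
Let $u=\min\{\log^+(|x|/r),\log^+(R/|x|)\}$ on $G\cap V_1$, let $u$ be the negative of this expression on $G\cap V_0$, and let $u=0$ elsewhere. This is a $C(n)$-height. For $|t|\leq\frac12\log(R/r)$, let $\gamma(t)$ be the point at distance $r(e^{|t|}-1)$ from $0$ on a fixed ray in $\Pi_0$ if $t\leq0$, and on a fixed ray in $\Pi_1$ if $t\geq0$. Then $\gamma$ is $C(n)$-radial, and its depth is comparable to $(R_j/r_j)^{1/2}$, which tends to infinity.

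\smallskip\noindent\emph{The domain $D'=G$ satisfies $(2)$.}
The argument of Subsection \ref{sub-suf} needs a bound on the depth only for $M$-radial paths whose height $u$ has the form \eqref{height}, up to an additive constant. Let $\gamma$ be such a path, with $d\circ\gamma$ attaining its minimum $h$ at $0$. We suppose that its depth is very large in terms of $n$ and $M$, and derive a contradiction.

The subpath given by Lemma \ref{lem-loc} lies in no $U_j$. So for some $j\geq1$ it meets $\overline{\IB}(p_j,r_j)$ and leaves $\IB(p_j,2r_j)$. Hence $r/C_1\leq h\leq2r$, and $|\gamma(0)|<C_2r$ with some $C_2=C_2(n,M)\geq2$. The depth is at most $1/h$, so $j$ and $R/r$ are large. By \eqref{k1}, $|\gamma(t)|\leq Cre^{M|t|}$, whence
\begin{equation}\label{up}
u(\gamma(t))\geq M^{-1}\log(|\gamma(t)|/r)-C\quad\text{for }t\geq0.
\end{equation}

Let $\Lambda>C_2$ be a constant to be chosen. For large depth, $3\Lambda r<R$, and $\gamma[0,\beta]$ has a subpath that crosses the shell $C_2r\leq|x|\leq2\Lambda r$ and lies in it. This subpath avoids $W_j$, so it lies in one cone $V_i$.

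For $C_2r\leq\rho\leq\Lambda r$, consider the Lipschitz domain $V_i\cap\{\rho/2<|x|<3\rho\}$, which is connected because $n\geq4$. Apply Lemma \ref{lem-gap} there to the sphere $\Pi_i\cap\partial\IB(0,\rho)$ and to a piece of the subpath crossing $\rho\leq|x|\leq2\rho$. By \eqref{H1}, $u$ has bounded oscillation on this sphere and on $\Pi_i\cap\overline{\IB}(0,C_2r)$. Together with \eqref{up} we get
$$u(y)\geq M^{-1}\log(1+|y|/r)-C_3\quad\text{on }E_+=\Pi_i\cap\overline{\IB}(0,\Lambda r).$$
In the same way $\gamma[\alpha,0]$ gives an index $l$ such that
$$u(x)\leq-M^{-1}\log(1+|x|/r)+C_3\quad\text{on }E_-=\Pi_l\cap\overline{\IB}(0,\Lambda r).$$
Here $C_3$ does not depend on $\Lambda$. Choose $\Lambda$ with $\log(1+\Lambda)>2MC_3$. Then $u(x)<u(y)$ on the boundary of the cell $E_-\times E_+$. In particular $i\neq l$, so the cell has dimension $n$ and $E_-\cap E_+=\{0\}$. With $g=f^{-1}$, \eqref{height} gives
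$$|g(x)-z_1|<|g(y)-z_1|\quad\text{for }(x,y)\in\partial(E_-\times E_+).$$

We compute the degree of $\Phi(x,y)=g(x)-g(y)$ on the cell with respect to the value $0$. By the last inequality, $\Phi$ is homotopic to $z_1-g(y)$ without zeros on the boundary. The latter map has no zeros in the cell, since it does not depend on $x$. So the degree is $0$.

On the other hand, $\Phi$ vanishes only at $(0,0)$. Near this point, the maps $g(x-sy)-g((1-s)y)$, $0\leq s\leq1$, have no other zeros. They deform $\Phi$ to the homeomorphism $g(x-y)-g(0)$. So the degree is $\pm1$. This contradiction completes the proof of Theorem \ref{thm2}. \qed

\subsection{A neck-free John domain that is not broad}
\begin{exam}\label{ex-fence}
Take $D$ from the proof of Theorem \ref{thm1}, and put $\varepsilon_j=\diam H_j$. Remove from each $H_j$ a finite set that is $(\varepsilon_j/j)$-dense in it. The resulting domain $G$ is John for the same reason as $D$.

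It is not broad. Let $\rho_j$ be the geometric mean of $\varepsilon_j$ and the radius of $B_j$. Take two segments of length $\rho_j$ on the normal to $S$ at $p_j$, one on each side of $S$ and at distance $\rho_j$ from $p_j$. They satisfy \eqref{rel} with a fixed $t$. Every curve joining them meets $H_j$ or leaves $B_j$, so by \eqref{far} the modulus tends to $0$.

It is neck-free. The domains $D\cap\IB(p_j,2\varepsilon_j)$ are simply connected and uniformly John. By Theorem \ref{thm3}, and since finite sets do not affect modulus, the domains $G\cap\IB(p_j,2\varepsilon_j)$, $\IB$ and $A$ are all $\varphi$-broad with one $\varphi$. If an $M$-radial path has depth greater than $C_1$, the subpath of Lemma \ref{lem-loc} therefore meets some $H_j$ and leaves $\IB(p_j,2\varepsilon_j)$. Thus $\varepsilon_j\leq C_1h\leq C_1\varepsilon_j/j$, and so $j\leq C_1$. This bounds $h$ from below, and the depth from above, in terms of $M$.
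\end{exam}

\section{Quasisymmetries}\label{sec-7}

Heinonen \cite{H} studied the quasisymmetry of quasiconformal mappings of a ball onto John domains. Theorem \ref{thm3} allows the ball to be replaced by any John domain with finite first Betti number.

\begin{cor}
Let $D$ and $D'$ be John domains, let $y'_0$ be the center of $D'$, and suppose that $\dim H_1(D;\IQ)<\infty$. Then every $K$-quasiconformal mapping $f:D\to D'$ is $\eta$-quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$. If $H_1(D;\IQ)=0$, then $\eta$ depends only on $n$, $K$, the two John constants and $\diam D/d_D(f^{-1}(y'_0))$.
\end{cor}

\begin{proof}
The domain $D$ is broad by Theorem \ref{thm3}. Apply Theorem A with $A=D$.
\end{proof}

\end{document}
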